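# Residual Pseudo-Goldstone Gap and Exact Stability Criterion for a Forced Stripe Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical lattice can force a spin-orbit-coupled Bose-Einstein condensate into a stripe phase with a gapped pseudo-Goldstone mode. Numerical work has indicated that the gap closes where this phase sets in, leaving two linear branches. Here we treat the problem analytically in Gross-Pitaevskii theory, without mode truncation, and show that the gap generically stays open. At any lattice depth and period, the stability of the stripe against magnetization is decided by one scalar Hill operator. At threshold, either the gap closes or the phonon becomes soft at finite gap. For weak spin anisotropy and a nearly resonant lattice, we prove that this threshold is the true, continuous ground-state transition. We derive the residual gap, both low-energy bands, and the special lattice period at which the gap does close. We also prove that the stripe is the unique ground state, with an open gap, in an explicit range of depths at any density.

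***Introduction.—*** The stripe phase of a spin-orbit-coupled Bose-Einstein condensate (BEC) breaks gauge and translational symmetry and has two gapless bands [1]. A lattice that connects the two band minima produces stripes even when interactions alone would not [2,3]. The resulting transition from a polarized to an unpolarized Bloch state was mapped numerically in Refs. [4,5]. Li, Luo, Hou, and Zhang [6] identified the gapped branch of the forced stripe as a pseudo-Goldstone mode. Its frequency has since been measured as a plasma oscillation and described by a two-mode model [7].

The spectrum at the transition is less well understood. Ref. [6] found numerically that the gap closes and two gapless Goldstone modes appear. Martone [8], working at other lattice periods, found a quench of the sound velocity. A recent review reports both the sound suppression and the pseudo-Goldstone mode [9]. On the analytic side, Luo *et al.* [10] extended the solutions of Bronski *et al.* [11] to spin-orbit coupling and tested their stability numerically. Two questions remain. When is the forced stripe the ground state? Which mode becomes soft when it ceases to be?

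In this Letter we answer both. Our main results are:

*i)* A scalar Hill operator gives an exact stability criterion and an exact superfluid fraction. At threshold, the gap closes only if one overlap integral vanishes. Otherwise the sound velocity vanishes and the gap stays open.

*ii)* For weak spin anisotropy and a nearly resonant lattice, we obtain the transition point and both low-energy bands, at any density and any Raman coupling in the double-well regime. At the lattice period of Ref. [6], every small nonzero anisotropy leaves a residual gap.

*iii)* In an explicit range of depths, the stripe is the unique ground state and its gap is open, for antiferromagnetic anisotropy of any size.

All proofs are given in the Supplementary Material.

***Model.—*** We use the one-dimensional model of Ref. [6] at zero detuning. In recoil units,

$$H_0=(i\partial_x+\sigma_z)^2+\tfrac{\Omega_R}{2}\sigma_x+2\Omega_L\sin^2(k_Lx).$$

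The couplings are $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g>0$ and $g_{\uparrow\downarrow}=g+g_2$, and the mean density is $n_0$. Define

$$s=\frac{\Omega_R}{4}\in(0,1),\quad k=\sqrt{1-s^2},\quad \gamma=\Big(g+\frac{g_2}{2}\Big)n_0>0,\quad \gamma_s=-\frac{g_2n_0}{2},$$

together with $y=2k_Lx$ and the period $d=\pi/k_L$. Brackets denote spatial averages, $\|\psi\|^2=\langle|\psi|^2\rangle$, and the condensate is normalized to $\|\psi\|=1$.

We work in the basis $\psi_{\uparrow,\downarrow}=(\pm\psi_1+i\psi_2)/\sqrt2$, with Pauli matrices $\tau_i$ and $J=-i\tau_y$. Then $\sigma_x=-\tau_z$ and $\sigma_z=-iJ$. Up to a constant, the Gross-Pitaevskii (GP) energy per atom is

$$\mathcal E=\Big\langle\psi^\dagger h_0\psi-\Omega_L\cos y\,|\psi|^2+\frac\gamma2|\psi|^4+\frac{\gamma_s}{2}(\psi^\dagger\sigma_z\psi)^2\Big\rangle,\tag{1}$$

where

$$h_0=-(\partial_x-J)^2-2s\tau_z+s^2=D^\dagger D,\qquad D=\partial_x-J+s\tau_x .$$

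The bands of $h_0$ are $\varepsilon_\pm(p)=(\sqrt{p^2+s^2}\pm1)^2$, with zeros at $p=\pm k$. Ref. [6] takes $k_L=k$. By a *ground state* we mean a minimizer of $\mathcal E$ on every ring whose length is a multiple of $2d$.

A *stripe* is a real normalized solution $u=r(\cos\theta,\sin\theta)^T$ of the GP equation with $r>0$ and $u(x+d)=-u(x)$. Its spin density vanishes, so it satisfies

$$hu=0,\qquad h=h_0-\Omega_L\cos y+\gamma r^2-\mu,$$

which does not involve $\gamma_s$. Let $\eta$ and $\zeta$ be the sum and difference of the two Bogoliubov amplitudes. They obey $L_+\eta=\omega\zeta$ and $L_-\zeta=\omega\eta$, with

$$L_+=h+2\gamma\,uu^T,\qquad L_-=h+2\gamma_s\,(Ju)(Ju)^T.\tag{2}$$

We measure the Bloch momentum $q$ from that of the condensate and call the two lowest bands $\omega_1\le\omega_2$. The pseudo-Goldstone gap is $\Delta=\omega_2(0)$.

***Stability criterion.—*** Put $\nu=\theta'-1$ and introduce the scalar operator

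$$\mathcal Q=-\partial_x r^2\partial_x+r^2\left(4s\cos2\theta-4\nu^2+2\gamma_sr^2\right).\tag{3}$$

Let $\ell$ be the lowest eigenvalue of the $d$-periodic problem $\mathcal Q\beta_0=\ell r^2\beta_0$, with eigenfunction $\beta_0>0$.

**Theorem 1.** *For any stripe, $L_-\ge0$ on the whole line if and only if $\ell\ge0$. If $\ell<0$, the stripe is not a ground state. If $\ell\ge0$ and $g_2\ge0$, it is a ground state, and it is unique up to a phase when $\ell>0$.*

For $g_2\geq0$, a single scalar eigenvalue thus compares the stripe with all other states, including incommensurate and phase-separated ones. The same operator identifies the soft mode.

**Theorem 2.** *Suppose $L_+>0$ at $q=0$. If $\ell>0$, then $\Delta>0$ and the sound velocity satisfies $c^2=f_s/\langle u\cdot L_+^{-1}u\rangle$. The superfluid fraction $f_s$ is given by*

$$\frac1{f_s}=\langle r^{-2}\rangle+4\langle\nu\,\mathcal Q^{-1}\nu\rangle.\tag{4}$$

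*If $\ell=0$, one of two cases occurs:*

*(a) $\langle\nu\beta_0\rangle\neq0$. Then $\Delta>0$ and $\omega_1=O(q^2)$.*

*(b) $\langle\nu\beta_0\rangle=0$. Then $\Delta=0$.*

The first term of Eq. (4) is Leggett's [12], and the second comes from the spin texture. As a check, the derivation also applies to the uniform zero-momentum state, with $r=1$ and $\theta=0$. There it gives $f_s=(\Omega_R-4+2\gamma_s)/(\Omega_R+2\gamma_s)$, the known result [13].

***Pseudo-Goldstone spectrum.—*** To decide between (a) and (b), we expand around a solution found in Ref. [10]. With $S=s/\sqrt{k_L^2+s^2}$, the spinor

$$u_*=\big(\sqrt{1+S}\cos k_Lx,\ \sqrt{1-S}\sin k_Lx\big)^T\tag{5}$$

is a stripe at $\Omega_L=\Omega_*\equiv\gamma S$, where its mean field cancels the lattice. We fix $s$ and $\gamma$. The small parameters are $\gamma_s$, $\epsilon=\Omega_L-\Omega_*$, and $\delta_k=k_L-k$.

Higher harmonics enter through one number,

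$$R=\big[(1+\gamma K)^{-1}\big]_{11}\in(0,1).$$

Here $K$ is the symmetric tridiagonal matrix with

$$K_{11}=\frac{k^2}{4}+\frac1{4k^2}+\frac{s^2}{16k^4},\qquad K_{ll}=\frac{1}{2k^2l^2}+\frac{s^2(l^2+1)}{2k^4l^2(l^2-1)^2}\quad(l\ge2),$$

$$K_{l,l+1}=\frac{s\,[1+l(l+1)k^2]}{4k^4l^2(l+1)^2}\quad(l\ge1).\tag{6}$$

We also set

$$\kappa=\gamma s^2R,\qquad A=sR\kappa,\qquad c_\sigma^2=k^2\kappa,\qquad c_n^2=k^2(2\gamma+\kappa).$$

The symbol $\simeq$ means equality up to a factor $1+O(\varrho)$, where $\varrho=|q|+|\epsilon|+|\gamma_s|+|\delta_k|$.

**Theorem 3.** *Let $0<s<1$ and $\gamma>0$. For sufficiently small $\varrho$, and either sign of $g_2$, the solution (5) continues to an analytic family of stripes with the following properties.*

*(a) The stripe is the ground state, unique up to a phase, if and only if $\Omega_L\ge\Omega_L^c$, where*

$$\Omega_L^c=\Omega_*-\frac{2k^2\gamma_s}{sR}+O(\gamma_s^2+\delta_k^2).\tag{7}$$

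*The transition is continuous: below it, the mean-square spin density of every minimizer is $O(\Omega_L^c-\Omega_L)$, uniformly in the ring length.*

*(b) The gap at the transition is*

$$\boxed{\ \Delta_c=\sqrt\kappa\,\big|s^2\gamma_s+2k\delta_k\big|+O(\gamma_s^2+\delta_k^2).\ }\tag{8}$$

*It vanishes exactly on one analytic curve, $\delta_k=-s^2\gamma_s/2k+O(\gamma_s^2)$.*

*(c) For $\xi=\Omega_L-\Omega_L^c\ge0$,*

$$\omega_1^2+\omega_2^2\simeq\Delta_c^2+A\xi+(c_n^2+c_\sigma^2)q^2,\qquad \omega_1^2\omega_2^2\simeq c_n^2q^2\,(A\xi+c_\sigma^2q^2).\tag{9}$$

Equation (9) gives the gap and the sound velocity,

$$\Delta^2\simeq\Delta_c^2+A\xi,\qquad c^2\simeq c_n^2\,\frac{A\xi}{\Delta_c^2+A\xi}.$$

When $\Delta_c=0$, the critical spectrum has two linear branches with velocities $c_\sigma$ and $c_n$, as described in Ref. [6]. Otherwise sound is quenched, as seen in Ref. [8], and $\omega_1\to c_nc_\sigma q^2/\Delta_c$ at small $q$ to leading order. The two pictures are the regimes $|q|\gg\Delta_c/c_\sigma$ and $|q|\ll\Delta_c/c_n$ of one dispersion law.

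At the period used in Ref. [6], the residual gap is $\Delta_c\simeq\sqrt\kappa\,|g_2|n_0\Omega_R^2/32$. It can be removed by retuning $k_L$. To first order, the required value is the interaction-shifted plane-wave momentum $[1-s^2/(1-\gamma_s/2)^2]^{1/2}$ quoted in Ref. [5].

The constant $\kappa$ is the stiffness against sliding the stripes, and it stays finite at the transition. The soft coordinate is the polarization. In a spontaneous stripe the situation is reversed, since there $L_+u'=0$.

For the parameters of Ref. [6], $\Omega_R=2$, $gn_0=1$, and $g_2n_0=-0.005$, the continued fraction for $R$ gives $R=0.653$. The leading terms above are then

$$\Omega_L^c=0.4873,\qquad A=0.053,\qquad c_\sigma=0.35,\qquad c_n=1.27,\qquad \Delta_c=2.5\times10^{-4}.$$

The numerical critical depth in Ref. [6] is $0.4871$. The residual gap is so small here that it would appear as a closing. A 2% mismatch in $k_L$ raises it to about $0.012$.

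***Structure factor.—*** At $q=0$, the gapped mode contributes

$$Z_\sigma\simeq k^2\kappa/\Delta\tag{10}$$

per atom to the static spin structure factor. This weight diverges as $\xi^{-1/2}$ on the special curve. Elsewhere it saturates at $k^2\kappa/\Delta_c$.

***Beyond the critical region.—*** The criterion can also be verified with explicit constants.

**Theorem 4.** *Let $k_L=k$, $0<\Omega_R\le2$, $\gamma>0$, and $g_2\le0$. If*

$$\frac{\gamma\Omega_R}{4}<\Omega_L\le\frac{\gamma\Omega_R}{4}+\frac{\Omega_R}{8},$$

*then the ground state is a stripe, unique up to a phase, and $\Delta>0$.*

For the weak anisotropy of Ref. [6], this covers $0.499\le\Omega_L\le0.748$, including the value $0.6$ used there for the structure factors. For its strong anisotropy, $g_2n_0=-0.4$, it covers $0.4<\Omega_L\le0.65$.

***Conclusion.—*** We have reduced the magnetic stability of the forced stripe to a scalar problem and determined which mode softens at threshold. Near resonance the phonon generically softens first, and the pseudo-Goldstone mode keeps the gap (8). This prediction could be tested by scanning the lattice period in the experiment of Ref. [7]. Our results hold in mean-field theory at zero detuning. We have not estimated the size of the neighborhood in Theorem 3, and we do not locate the transition at strong antiferromagnetic anisotropy.

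## Supplementary Material

***Method.—*** We use a spinor version of the classical ground-state substitution, whose scalar nonlinear form is due to Lassoued and Mironescu [14]. Write $h=-(\partial_x-J)^2-2s\tau_z+W(x)$. The components of $hu=0$ along $u$ and $Ju$ are

$$r''=(W+\nu^2-2s\cos2\theta)\,r,\qquad (r^2\nu)'=2sr^2\sin2\theta.\tag{S1}$$

Since $r>0$, every spinor has the form $\psi=\alpha u+\beta Ju$ with complex functions $\alpha,\beta$. Direct substitution gives

$$|(\partial_x-J)\psi|^2=|(r\alpha)'|^2+|(r\beta)'|^2+r^2\nu^2(|\alpha|^2+|\beta|^2)+2r^2\nu\,\mathrm{Re}(\bar\alpha\beta'-\bar\beta\alpha'),$$

$$\psi^\dagger\tau_z\psi=r^2\left[(|\alpha|^2-|\beta|^2)\cos2\theta-2\,\mathrm{Re}(\bar\alpha\beta)\sin2\theta\right].$$

Use $\langle|(r\alpha)'|^2\rangle=\langle r^2|\alpha'|^2-rr''|\alpha|^2\rangle$, the same identity for $\beta$, and the first equation in (S1). By the second equation, the $\sin2\theta$ term contributes $2(r^2\nu)'\mathrm{Re}(\bar\alpha\beta)$, which we integrate by parts. The result is

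$$\langle\psi^\dagger h\psi\rangle=\big\langle r^2\big[|\alpha'|^2+|\beta'|^2-4\nu\,\mathrm{Re}(\bar\beta\alpha')+4s\cos2\theta\,|\beta|^2\big]\big\rangle .$$

Now complete the square and add $2\gamma_sr^4|\beta|^2$. With $b=\beta/\beta_0$,

$$\langle\psi^\dagger L_-\psi\rangle=\langle r^2|\alpha'-2\nu\beta|^2\rangle+\langle\bar\beta\mathcal Q\beta\rangle,\qquad \langle\bar\beta\mathcal Q\beta\rangle=\big\langle r^2\beta_0^2(|b'|^2+\ell|b|^2)\big\rangle.\tag{S2}$$

For real $\zeta=\alpha u+\beta Ju$, one more integration by parts gives

$$2\langle\zeta\cdot(\partial_x-J)u\rangle=-\langle r^2(\alpha'-2\nu\beta)\rangle.\tag{S3}$$

Finally, put $N=|\alpha|^2+|\beta|^2-1$ and $P=\mathrm{Re}(\bar\alpha\beta)$. The density is $r^2(1+N)$. The squared spin density is $4r^4[|\beta|^2(1+N-|\beta|^2)-P^2]$. For normalized $\psi$ we therefore have the exact identity

$$\mathcal E[\psi]-\mathcal E[u]=\langle\psi^\dagger L_-\psi\rangle+\Big\langle r^4\Big[\frac\gamma2N^2-2\gamma_s\big(P^2+|\beta|^4-|\beta|^2N\big)\Big]\Big\rangle.\tag{S4}$$

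***Ground state (Theorem 1).—*** If $\ell\ge0$, then $L_-\geq0$ by (S2).

If $\ell<0$, take a ring of length $L>2d$ and $b=\cos(2\pi x/L)$. The function $\nu\beta_0$ is $d$-periodic, so $\langle\nu\beta\rangle=0$. Hence $\alpha'=2\nu\beta$ has a real solution on the ring. For $\zeta=\alpha u+\beta Ju$, Eq. (S2) equals $\frac12\langle r^2\beta_0^2\rangle[\ell+(2\pi/L)^2]$, which is negative for large $L$. This is the second variation of the energy along $i\zeta$, so $u$ is not a ground state.

If $g_2\ge0$, then $\gamma_s\le0$, and the bracket in (S4) equals

$$\tfrac12gn_0N^2+2|\gamma_s|\big[P^2+(|\beta|^2-N/2)^2\big]\ge0 .$$

Thus $\ell\ge0$ implies global minimality. If $\ell>0$, equality forces $\beta=0$ and constant $\alpha$. ∎

***Sound and gap (Theorem 2).—*** Since $L_+>0$, the values $\omega_j^2(q)$ at small $q$ are the min-max values of

$$\langle\zeta^\dagger L_-(q)\zeta\rangle\big/\langle\zeta^\dagger L_+(q)^{-1}\zeta\rangle,\qquad L_\pm(q)=L_\pm-2iq(\partial_x-J)+q^2.\tag{S5}$$

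The operators act on spinors that are antiperiodic under $x\to x+d$. So $\Delta=0$ exactly when $L_-(0)$ has a zero mode independent of $u$. By (S2), such a mode requires $\ell=0$, $\beta\propto\beta_0$, and a periodic solution of $\alpha'=2\nu\beta_0$. The last condition is $\langle\nu\beta_0\rangle=0$.

In all other cases the zero mode is simple. The lowest eigenvalue of $L_-(q)$ is then analytic and even in $q$. It equals $f_sq^2+O(q^4)$, where $f_s$ is the stiffness against a phase twist. Second-order perturbation theory, (S2), and (S3) give

$$f_s=\min_\zeta\big[1-4\langle\zeta\cdot(\partial_x-J)u\rangle+\langle\zeta\cdot L_-\zeta\rangle\big]=\min_{\alpha,\beta}\big[\langle r^2(1+\alpha'-2\nu\beta)^2\rangle+\langle\beta\mathcal Q\beta\rangle\big].$$

Minimizing over periodic $\alpha$ leaves

$$f_s=\min_\beta\left[\frac{(1-2\langle\nu\beta\rangle)^2}{\langle r^{-2}\rangle}+\langle\beta\mathcal Q\beta\rangle\right].$$

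For $\ell>0$ this is Eq. (4). In case (a), the choice $\beta=\beta_0/(2\langle\nu\beta_0\rangle)$ gives $f_s=0$. In both situations, (S5) yields $\omega_1^2=f_sq^2/\langle u\cdot L_+^{-1}u\rangle+O(q^4)$. ∎

***Bogoliubov bands (Theorem 3).—*** We call $\epsilon=\gamma_s=\delta_k=0$ the base point. There $h=h_0$, and its kernel is spanned by $u_*$ and $v_*=u_*'/k_L$. These two spinors are even and odd, respectively, under the parity $\psi(x)\mapsto\tau_z\psi(-x)$. They satisfy

$$|u_*|^2=1+s\cos y,\quad |v_*|^2=1-s\cos y,\quad u_*\cdot v_*=-s\sin y,\quad Ju_*\cdot v_*=k.\tag{S6}$$

They are annihilated by $D$, so $\partial_x-J$ acts on them as $-s\tau_x$. The spinors $\tau_xu_*$ and $\tau_xv_*$ contain only the momenta $\pm k$ and are orthogonal to the kernel. They are therefore normalized eigenvectors of $h_0$ with eigenvalue $\varepsilon_+(k)=4$.

By (S6), no nonzero kernel element is pointwise orthogonal to $u_*$, so $L_+>0$. After rescaling $x$ by $k_L$, the implicit function theorem gives an analytic family of even stripes. We use analytic perturbation theory [15] for this family.

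*Step 1: density response.* Let $G$ be the reduced resolvent of $h_0$ at the base point. At the momenta $p=(2l+1)k$,

$$G(p)=\frac{p^2+1+s^2-2ipJ+2s\tau_z}{(p^2-k^2)^2}\quad(p\ne\pm k),\qquad G(\pm k)=\frac{h_0(\pm k)}{16}.\tag{S7}$$

A weak even potential $w$ changes the density by $-Kw$, where $Kw\equiv2u_*\cdot G(wu_*)$.

To compute this operator, let $\chi=(\sqrt{1+s},-i\sqrt{1-s})^T/\sqrt2$. For any real $w=\sum_lw_le^{ily}$, the component of $wu_*$ at momentum $(2l+1)k$ is $(w_l\chi+w_{l+1}\bar\chi)/\sqrt2$. For $p\ne\pm k$, the elements $\chi^\dagger G\chi$, $\bar\chi^\dagger G\bar\chi$, and $\chi^\dagger G\bar\chi$ equal $(p^2-k^2)^{-2}$ times

$$(p+k)^2+4s^2,\qquad (p-k)^2+4s^2,\qquad s(p^2-k^2+4),$$

respectively. Also, $G(k)\chi=0$ and $\bar\chi^\dagger G(k)\bar\chi=k^2/4$. Summing over $l$ shows that $K\geq0$ annihilates constants. It acts on both the cosine and the sine coefficients by the matrix (6).

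*Step 2: two coefficients.* Let $\lambda$ be the lowest odd eigenvalue of $L_-(0)$, with real normalized eigenvector $\phi$ close to $v_*$. Define $\Lambda=2\langle\phi\cdot(\partial_x-J)u\rangle$.

First take $\delta_k=0$. To first order, the self-consistent potential obeys $w=-\epsilon\cos y-\gamma Kw$, so $\langle w\cos y\rangle=-\epsilon R/2$. At the same order,

$$\lambda=\langle w(|v_*|^2-|u_*|^2)\rangle+2k^2\gamma_s,\qquad u=u_*-G(wu_*),\qquad \phi=v_*-G(wv_*+2k\gamma_sJu_*).$$

Use the antisymmetry of $\partial_x-J$, and the fact that $G=1/4$ on $\tau_xu_*$ and $\tau_xv_*$. This gives

$$\Lambda=\tfrac s2\langle(wv_*+2k\gamma_sJu_*)\cdot\tau_xu_*\rangle-\tfrac s2\langle wu_*\cdot\tau_xv_*\rangle=ks^2\gamma_s .$$

The terms in $w$ cancel, and $\langle Ju_*\cdot\tau_xu_*\rangle=s$.

Next take $\epsilon=\gamma_s=0$. Then $u=u_*$, $\phi=v_*$, and $\lambda=0$ exactly, while $\Lambda=2k_L[1-(k_L^2+s^2)^{-1/2}]$. Combining the two cases,

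$$\lambda=sR\epsilon+2k^2\gamma_s+O(\varrho^2),\qquad \Lambda=k(s^2\gamma_s+2k\delta_k)+O(\varrho^2).\tag{S8}$$

*Step 3: threshold.* Let $\Pi$ project on the two lowest eigenvalues of $L_-(q)$. The rest of the spectrum is bounded away from zero. Orthonormalize $\Pi u$ and $\Pi\phi$, and let $M(q)$ be the matrix of $L_-(q)$ in this frame.

Parity makes the diagonal of $M$ even in $q$ and its off-diagonal odd. Hence

$$M_{11}=a_1q^2,\qquad M_{22}=\lambda+a_2q^2,\qquad M_{12}=i\Lambda q+O(q^3).$$

At the base point the eigenvalues of $M$ are $\varepsilon_-(k\pm q)=k^2q^2+O(q^3)$, so $a_{1,2}\simeq k^2$. Thus $\det M=q^2F$, with $F$ analytic and

$$F|_{q=0}=a_1\lambda-\Lambda^2,\qquad \partial_\epsilon F\simeq k^2sR,\qquad \partial F/\partial(q^2)\simeq k^4 .$$

The equation $F|_{q=0}=0$ defines an analytic function $\Omega_L^c$, and (S8) gives Eq. (7).

For $\xi<0$, $\det M<0$ at small $q\neq0$. For $\xi\ge0$, we have $\lambda\geq0$ and

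$$\det M\simeq k^2q^2(sR\xi+k^2q^2),\qquad M_{22}\simeq\lambda_c+sR\xi+k^2q^2,\qquad \lambda_c\simeq\Lambda_c^2/k^2.\tag{S9}$$

The subscript $c$ denotes values at $\xi=0$. The errors are relative because all terms have the same sign. So $M\ge0$ for $\xi\geq0$.

In the rest of the Brillouin zone, $L_-(q)>0$ by continuity from $h_0(q)>0$. By Theorem 1, $\ell\ge0$ exactly when $\xi\ge0$.

*Step 4: frequencies.* Let $B=\Pi L_+(q)^{-1}\Pi$. At the base point and $q=0$, $B^{-1}$ is the Schur complement of $L_+$ on the kernel of $h_0$. For $\eta_0$ in this kernel, put $\varphi=u_*\cdot\eta_0$. Then

$$\min_{\eta_\perp}\big[\langle\eta_\perp\cdot h_0\eta_\perp\rangle+2\gamma\|\varphi+u_*\cdot\eta_\perp\|^2\big]=2\gamma\langle\varphi\,(1+\gamma K)^{-1}\varphi\rangle,$$

where $\eta_\perp$ is orthogonal to the kernel. With (S6), this gives $B^{-1}=\mathrm{diag}(2\gamma+\kappa,\ \kappa)+O(\varrho)$.

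Restricting (S5) to the range of $\Pi$ bounds $\omega_{1,2}^2$ above by the eigenvalues of $B^{-1}M$, which are $O(\varrho)$.

For a lower bound, split $\zeta=\Pi\zeta+\zeta_1$. The numerator of (S5) has no cross term, and its $\zeta_1$ part is at least a constant times $\|\zeta_1\|^2$. For any $0<t<1$, the denominator is at most

$$(1+t)\langle(\Pi\zeta)^\dagger B\,\Pi\zeta\rangle+Ct^{-1}\|\zeta_1\|^2 .$$

Choose $t$ to be a large fixed multiple of $\varrho$. The min-max principle then gives the same eigenvalues, divided by $1+t$, as lower bounds. Therefore

$$\omega_1^2+\omega_2^2\simeq(2\gamma+\kappa)M_{11}+\kappa M_{22},\qquad \omega_1^2\omega_2^2\simeq\kappa(2\gamma+\kappa)\det M .$$

Together with (S8) and (S9), this proves Eqs. (8) and (9). The gap $\Delta_c$ vanishes exactly when $\Lambda_c=0$, and the implicit function theorem gives the curve in part (b).

The gapped mode at $q=0$ is odd. The normalization $\langle\eta\cdot\zeta\rangle=1$ gives $\zeta=(\kappa/\Delta)^{1/2}[v_*+O(\varrho)]$. Then $Z_\sigma=\langle Ju\cdot\zeta\rangle^2$ is Eq. (10).

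*Step 5: global minimality.* It remains to exclude a first-order transition. On a cell $I=[jd,(j+1)d]$, define

$$\varsigma^2=\int_I\left(|b'|^2+|\alpha'-2\nu\beta|^2+N^2\right)dx.$$

We claim that, uniformly near the base point,

$$\int_I(P^2+|\beta|^4)\,dx\le C\varsigma^2.\tag{S10}$$

If $\varsigma>1$, this follows from $P^2+|\beta|^4\le2(1+N)^2$.

If $\varsigma\le1$, put $\alpha_0=\int_{jd}^x2\nu\beta_0\,dx$. Uniformly on $I$, we have $b=b_0+O(\varsigma)$ and $\alpha=a_0+b_0\alpha_0+O(\varsigma)$ for some constants $a_0,b_0$. These constants are bounded because $\int_IN^2\le1$. Hence

$$N=(|a_0|^2-1)+2\,\mathrm{Re}(\bar a_0b_0)\,\alpha_0+|b_0|^2(\alpha_0^2+\beta_0^2)+O(\varsigma).$$

At the base point, (S2) applied to the zero mode $v_*$ shows that $v_*=\alpha_0u_*+\beta_0Ju_*$, with $\beta_0=k/|u_*|^2$. By (S6), the functions $1$, $\alpha_0$, and $\alpha_0^2+\beta_0^2$ are $|u_*|^{-2}$ times

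$$1+s\cos y,\qquad -s\sin y,\qquad 1-s\cos y .$$

They are linearly independent, and they remain uniformly so nearby. It follows that $\mathrm{Re}(\bar a_0b_0)$ and $|b_0|^2$ are $O(\varsigma)$. So are $P$ and $|\beta|^2$, which proves (S10).

Now let

$$Y=\big\langle r^2|\alpha'-2\nu\beta|^2+r^2\beta_0^2|b'|^2+\tfrac\gamma2r^4N^2\big\rangle .$$

Summing (S10) over cells gives $\langle P^2+|\beta|^4+N^2\rangle\le CY$, with $C$ independent of the ring length. For small $|\gamma_s|$, Eqs. (S2) and (S4) then imply

$$\mathcal E[\psi]-\mathcal E[u]\ge\ell\langle r^2|\beta|^2\rangle+Y/2 .$$

If $\ell\ge0$, then $u$ is the unique minimizer up to a phase. If $\ell<0$, it is not a ground state, by Theorem 1. In that case every minimizer has $Y\le C|\ell|\sqrt Y$. Its mean-square spin density is at most $C\langle(1+N)|\beta|^2\rangle=O(|\ell|)=O(|\xi|)$. This proves part (a). ∎

***Explicit range (Theorem 4).—*** Here $s\le1/2$ and $0<\epsilon\le s/2$. The spin term in Eq. (1) is nonnegative and vanishes on a stripe. Also, $L_-$ increases with $\gamma_s$. It therefore suffices to construct a stripe with $\ell>0$ at $\gamma_s=0$.

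*Norm bounds.* Let $\zeta_\perp$ be real, antiperiodic, and orthogonal to $u_*$ and $v_*$. Put $X=\|D\zeta_\perp\|$. Since $\varepsilon_-(3k)\ge(\sqrt7-1)^2>2.7$, we have $\|\zeta_\perp\|^2\le X^2/2.7$. Summing (S7) gives

$$\sum_pG(p)=\frac1{2k^2}+\frac{1-s\tau_z}{4}+\frac{\pi^2/3-3}{4k^4}(1+s\tau_z)\le1.11 .$$

The Cauchy-Schwarz inequality then gives $\max|\zeta_\perp|^2\le1.11X^2$. For any real $w$ with $z=\|w\|$, it follows that

$$|\langle w|\zeta_\perp|^2\rangle|\le0.65\,zX^2,\qquad |\langle wu_*\cdot\zeta_\perp\rangle|,\ |\langle wv_*\cdot\zeta_\perp\rangle|\le0.75\,zX.\tag{S11}$$

*Construction.* We use the standard convex relaxation to density matrices $\Gamma$, restricted to real, even, antiperiodic spinors. Let $n$ be the density of $\Gamma$, and minimize

$$\mathrm{tr}[(h_0-\Omega_L\cos y)\Gamma]+\tfrac\gamma2\langle n^2\rangle .$$

A minimizer exists because $h_0$ has compact resolvent. It is supported on the lowest even eigenspace of $h_0+w$, where

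$$w=-\Omega_L\cos y+\gamma(n-1)=-\epsilon\cos y+\gamma(n-|u_*|^2).$$

Call the eigenvalue $E$, so that $h=h_0+w-E$, and put $m=-\langle w\cos y\rangle$. Positivity of $h_0$ and the trial state $u_*$ give

$$\langle wn\rangle\le E\le\langle w|u_*|^2\rangle=-sm .$$

Therefore $z^2=\epsilon m+\gamma\langle w(n-|u_*|^2)\rangle\le\epsilon m$. Moreover $w\neq0$: otherwise $n=|u_*|^2$, and then $w=-\epsilon\cos y\neq0$. Since $m\le z/\sqrt2$, we obtain, for every $\gamma$,

$$0<z\le\epsilon/\sqrt2<0.177,\qquad 2sm\ge4z^2,\qquad E<0.\tag{S12}$$

By (S11), $h\ge0.88\,h_0$ as a form on the complement of $u_*$ and $v_*$. The lowest even eigenvalue is thus simple, and $\Gamma$ is a pure state $u=au_*+u_\perp$.

Pairing $hu=0$ with $u_\perp$ gives $X_u\equiv\|Du_\perp\|\le0.86z<0.153$. Hence $|a|>0.99$ and $|u|\ge0.99\sqrt{1-s}-\sqrt{1.11}\,X_u>0$. So $u$ is a stripe.

*Positivity.* Take a real odd spinor $\zeta=tv_*+\zeta_\perp$ and put $T=|t|z$. Equations (S11) and (S12) give

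$$\langle\zeta\cdot h\zeta\rangle\ge0.88X^2-1.5XT+4T^2 .$$

Now use $2(\partial_x-J)=D-D^\dagger$, together with the eigenvalue 4 of $\tau_xu_*$ and $\tau_xv_*$. This gives

$$2|\langle\zeta\cdot(\partial_x-J)u\rangle|\le sX+s|t|X_u+2XX_u/\sqrt{2.7}\le0.69X+0.43T .$$

Consequently, for every nonzero odd $\zeta$,

$$\langle\zeta\cdot h\zeta\rangle-4\langle\zeta\cdot(\partial_x-J)u\rangle^2\ge0.40X^2-2.1XT+3.8T^2>0.\tag{S13}$$

Finally, choose $\beta=\beta_0$, which is even, and $\alpha=\int_0^x(2\nu\beta_0-j_0)\,dx$ with $j_0=2\langle\nu\beta_0\rangle$. Then $\zeta=\alpha u+\beta_0Ju$ is odd and antiperiodic. By (S2) and (S3), the left side of (S13) equals $\ell\langle r^2\beta_0^2\rangle$. Hence $\ell>0$, and Theorem 1 gives the unique ground state.

By (S2), $h\ge0$ with kernel spanned by $u$, so $L_+>0$. Theorem 2 then gives $\Delta>0$. ∎
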